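# Directional Sensitivity of Dynamic LISA and Taiji at All Frequencies

Claude

*Autonomous unpublished manuscript*

## Abstract

The one-year sensitivity of LISA and Taiji depends on the sky position of the source. Shi and Tang recently gave this dependence analytically for the Michelson channel in the long-wavelength limit, where it amounts to about 20%, and found numerically that it grows with frequency. We treat the same rigid heliocentric triangle without the long-wavelength approximation and prove that the growth saturates. One constant bounds the ratio of the annual sensitivity to the static sky-averaged one, from above and below, for every time-delay interferometry (TDI) channel, frequency and direction. For the Michelson channel we give an exact series for the sky map at any frequency and a closed form for its high-frequency limit. The ratio of worst to best strain sensitivity is 1.21 at low frequency, and its upper limit at high frequency lies between 1.62 and 2. In that limit the ecliptic poles, initially the worst directions, are better than average. We also show that the low-frequency anisotropy changes the total count of an isotropic source population by less than 0.43%.

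## I. Introduction

LISA and Taiji [1,2] will follow many gravitational-wave (GW) sources for years. Each triangle cartwheels around the Sun during that time, so the accumulated signal power is an orbital average of a moving antenna pattern [3,4]. Mission studies usually replace this average by one sky-averaged curve [5]. It is therefore important to know how far the sensitivity in a given direction can depart from that curve.

For a static triangle the analytic theory is well developed. Sky-averaged responses are known at all frequencies for equal [6,7] and unequal [8] arms. Kudoh and Taruya derived selection rules for the multipoles of the antenna pattern, together with their rotation along the orbit [9]. Zhou and Li recently obtained the static multipoles analytically for arbitrary equal-arm channels [10]. Together, Refs. [9,10] allow the annual map to be written as an infinite multipole sum, but they do not bound or sum it.

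For the moving triangle, annual patterns at long wavelengths go back to Refs. [11,12]. Shi and Tang [13] derived the long-wavelength Michelson map, with a 20% spread in sensitivity and a corresponding contrast in source counts. Their numerical curves show larger departures at higher frequencies. Nayak et al. found numerically that the annual network sensitivity is nearly isotropic below 0.1 Hz [14], and Vallisneri and Galley sampled the distribution of sensitivities [15]. To our knowledge, neither a frequency-independent bound nor the high-frequency form of the annual map has been derived.

Here we obtain both. Theorem 1 gives the Michelson map at any frequency as an elementary series whose first term is the result of Ref. [13]. Theorem 2 gives the high-frequency map in closed form and brackets its spread. Theorem 3 is the uniform bound for all channels.

Section II sets up the orbit, the response and the sensitivity. Section III states the results and their consequences, and Sec. IV summarizes them. The proofs are in the appendices.

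## II. Theoretical Formalism

### A. Orbit and Link Response

We use the rigid, equal-arm, adiabatic model that underlies the analytic result of Ref. [13]. At orbital phase $\alpha$, a unit vector fixed in the plane of the triangle at angle $\gamma$ has ecliptic components

$$
\hat n(\gamma)=\Big(\tfrac34\cos\gamma-\tfrac14\cos(2\alpha-\gamma),\ \tfrac34\sin\gamma-\tfrac14\sin(2\alpha-\gamma),\ \tfrac{\sqrt3}{2}\cos(\alpha-\gamma)\Big). \tag{1}
$$

The arms $\hat n_{12},\hat n_{13},\hat n_{23}$, with $\hat n_{ij}$ pointing from spacecraft $i$ to $j$, have $\gamma=-\pi/6,\ \pi/6,\ \pi/2$. The source direction $\hat N$ has colatitude $\theta$ and longitude $\phi$. The longitude used in Ref. [13] is our $\phi+2\pi/3$.

Put $\beta=\alpha-\phi$, $u=e^{i\beta}$ and $s=\sin^2\theta$. Then

$$
\mu(\gamma)\equiv\hat N\cdot\hat n(\gamma)=\mathrm{Re}\,(we^{-i\gamma}),\qquad w=e^{i\phi}W(u),\qquad W(u)=\tfrac34\sin\theta+\tfrac{\sqrt3}{2}u\cos\theta-\tfrac14u^2\sin\theta . \tag{2}
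$$

The component of $\hat N$ normal to the triangle is

$$
\nu=\tfrac12\cos\theta-\tfrac{\sqrt3}{2}\sin\theta\cos\beta,\qquad |w|^2+\nu^2=1. \tag{3}
$$

No $\mu(\gamma)$ is constant in time, for any source direction.

Let $p=1-\mu^2$, and let $\psi$ be the position angle of an arm projected on the sky. The scalar and vector products of two projected arms give

$$
\sqrt{pp'}\,e^{i(\psi-\psi')}=\cos(\gamma-\gamma')-\mu\mu'+i\nu\sin(\gamma-\gamma'). \tag{4}
$$

Define $x=2\pi fL/c$, $D=e^{ix}$ and $z_i=\exp(-ix\hat N\cdot\mathbf x_i/L)$, with positions $\mathbf x_i$ measured from the centre of the triangle. For the polarization tensors $e^+\pm ie^\times$, the one-way response [16] of the link received at $i$ from $j$ is

$$
y^\pm_{ij}=-\tfrac12e^{\pm2i\psi_{ij}}(1+\mu_{ij})(z_i-Dz_j),\qquad z_j=z_ie^{-ix\mu_{ij}}. \tag{5}
$$

At a given frequency, a TDI channel of any generation [17] is specified by six constants $\kappa_{ij}$. Its polarization-averaged response is

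$$
\mathcal R_\kappa=\tfrac14\sum_\pm|\mathcal F^\pm|^2,\qquad \mathcal F^\pm=\sum_{i\ne j}\kappa_{ij}y^\pm_{ij}. \tag{6}
$$

A round trip gives

$$
\eta^\pm_{ij}=y^\pm_{ij}+Dy^\pm_{ji}=iDz_ie^{\pm2i\psi_{ij}}g(\mu_{ij}),\qquad g(\mu)=\sin x+i\mu\,(\cos x-e^{-ix\mu}). \tag{7}
$$

The Michelson channel is $X=(1-D^2)(\eta_{12}-\eta_{13})$. With subscripts $2,3$ denoting the arms $12,13$, its response is

$$
\mathcal R_X=2G\sin^2x,\qquad G=|g_2-g_3|^2+4\sigma\,\mathrm{Re}(g_2g_3^*),\qquad \sigma=\sin^2(\psi_2-\psi_3)=\frac{3\nu^2}{4p_2p_3}. \tag{8}
$$

### B. Annual strain sensitivity

Angle brackets denote the average over one year, that is, over $\beta$. The noise spectrum $P_\kappa$ is stationary in this model, and the strain-noise spectrum is $S_\kappa=P_\kappa/\langle\mathcal R_\kappa\rangle$. Following Ref. [13], we compare it with the static sky-averaged curve through

$$
\mathcal Q_\kappa(x,\hat N)=\left(\frac{S_\kappa}{S^{\rm stat}_\kappa}\right)^{1/2}=\left(\frac{\mathcal R^{\rm stat}_\kappa}{\langle\mathcal R_\kappa\rangle}\right)^{1/2}. \tag{9}
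$$

The orbit only rotates the pattern, so $\mathcal R_\kappa^{\rm stat}$ is also the sky average of $\langle\mathcal R_\kappa\rangle$. For $X$ we cancel the factor $\sin^2x$, so that $\mathcal Q_X^2=G^{\rm stat}/\langle G\rangle$ at all $x>0$. We define the spread

$$
\Lambda(x)=\max_{\hat N}\mathcal Q_X\big/\min_{\hat N}\mathcal Q_X. \tag{10}
$$

In the Euclidean counting model of Ref. [13], the number of detectable sources per solid angle is proportional to $\mathcal Q^{-3}$.

## III. Analytical Results

### A. Sky Map of the Michelson Channel at Any Frequency

Since $W$ is a polynomial in $u$, every annual moment is a finite sum:

$$
\langle w^jw^{*k}\rangle=e^{i(j-k)\phi}M_{jk},\qquad M_{jk}=\sum_rB_{jr}B_{kr},\qquad W^j=\sum_rB_{jr}u^r. \tag{11}
$$

The frequency enters through the elementary functions

$$
a_0=\sin x,\qquad a_1=1-\cos x,\qquad a_{n+2}=\frac{x^{n+1}}{(n+1)!}-a_n. \tag{12}
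$$

**Theorem 1.** *For every frequency and direction,*

$$
\langle G\rangle=\sum_{\substack{n,l\ge0\\ n+l\ {\rm even}}}(-1)^{(n-l)/2}a_na_l\,\langle\Pi_{nl}\rangle, \tag{13}
$$

$$
\Pi_{nl}=(p_2\mu_2^n-p_3\mu_3^n)(p_2\mu_2^l-p_3\mu_3^l)+\tfrac32\nu^2(\mu_2^n\mu_3^l+\mu_2^l\mu_3^n). \tag{14}
$$

*Each $\Pi_{nl}$ is a polynomial in $w$ and $w^*$, whose average follows from Eq. (11). The terms with $n+l=k$ have total modulus at most $64\,(2x)^{k+2}/(k+4)!$.*

The proof is in Appendix A. The first term contains

$$
\langle\Pi_{00}\rangle=\frac{3}{2048}\left(656+304s-74s^2-81s^2\cos4\phi\right). \tag{15}
$$

This is the quadrant pattern of Ref. [13], and it gives $\Lambda(0)=\sqrt{967/656}\simeq1.214$. Including the next terms,

$$
\langle G\rangle=\langle\Pi_{00}\rangle\sin^2x+x^4\,\Xi+O(x^6), \tag{16}
$$

$$
\Xi=-\tfrac3{16}M_{11}+\tfrac14M_{22}-\tfrac3{128}M_{33}-\left(\tfrac1{16}M_{31}+\tfrac1{128}M_{42}\right)\cos2\phi+\tfrac1{32}M_{51}\cos4\phi. \tag{17}
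$$

The moments are listed in Eq. (A4). A twofold modulation in longitude, absent from Eq. (15), appears at this order.

Most of the finite-arm correction is the direction-independent factor $\sin^2x$, which cancels in $\mathcal Q_X$. At the poles, for example, $\mathcal Q_X=1.1175\,[1+0.0042x^2+O(x^4)]$. This accounts for the flatness of the plateau seen numerically in Ref. [13].

### B. Direction Dependence at High Frequencies

The high-frequency map is built from the kernel

$$
J(\gamma,\gamma')=\left\langle\frac{\nu^2}{[1-\mu(\gamma)][1-\mu(\gamma')]}\right\rangle. \tag{18}
$$

It is the annual counterpart of the logarithmic term in the Hellings–Downs curve [18], and it can be evaluated algebraically. Put $\tau=\tan(\theta/2)$ and $\lambda=e^{i(\gamma-\phi)}$. Let $u_1,u_2$ be the roots of

$$
u^2+\sqrt3(\tau-\lambda)u+\tau\lambda=0, \tag{19}
$$

and set $b_1=(u_1+\sqrt3\tau)/(u_1-u_2)$ and $b_2=1-b_1$. Define $(\xi_k,\Gamma_k)=(1/u_k,\,b_k)$ if $|u_k|>1$, and $(\xi_k,\Gamma_k)=(u_k^*,\,-b_k^*)$ if $|u_k|<1$. With primes referring to $\gamma'$,

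$$
J(\gamma,\gamma')=\sum_{k,l=1}^2\left[\mathrm{Re}\,\Gamma_k\,\mathrm{Re}\,\Gamma'_l+2\,\mathrm{Re}\,\frac{\Gamma_k\Gamma_l'^*\,\xi_k\xi_l'^*}{1-\xi_k\xi_l'^*}\right]. \tag{20}
$$

The exceptional directions, where a root is double, infinite or of unit modulus, follow by continuity.

We write $J_{++}=J(-\pi/6,\pi/6)$ for the two Michelson arms. A minus sign in either index means that the corresponding arm is reversed, $\gamma\to\gamma+\pi$.

**Theorem 2.** *As $x\to\infty$, uniformly over the sky,*

$$
\langle G\rangle=\mathcal S(\hat N)\sin^2x+\mathcal C(\hat N)\cos^2x+O(x^{-1/4}), \tag{21}
$$

*where*

$$
\mathcal S=\tfrac34-\tfrac18s+\tfrac9{32}s\cos2\phi+\tfrac34\sum_{\epsilon,\epsilon'=\pm}J_{\epsilon\epsilon'},\qquad
\mathcal C=\tfrac98-\tfrac3{16}s+\tfrac34\sum_{\epsilon,\epsilon'=\pm}\epsilon\epsilon'J_{\epsilon\epsilon'}. \tag{22}
$$

*In every direction,*

$$
\tfrac{47}{32}\le\mathcal S\le\tfrac{157}{32},\qquad \tfrac{11}{16}\le\mathcal C\le\tfrac{87}{32}. \tag{23}
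$$

*Consequently $0.74<\mathcal Q_X<1.49$ over the whole sky at all sufficiently high frequencies, and*

$$
1.62<\limsup_{x\to\infty}\Lambda(x)\le\sqrt{87/22}<2. \tag{24}
$$

Appendix B proves the theorem and Eq. (20). The sky averages of Eq. (22) are

$$
\mathcal S^{\rm stat}=\tfrac23+8\ln2-3\ln3\simeq2.9160,\qquad \mathcal C^{\rm stat}=1-4\ln2+3\ln3\simeq1.5232. \tag{25}
$$

They agree with the high-frequency limit of the static monopole in Eq. (43) of Ref. [10].

**Table I.** Values of the closed forms in three directions. The last two columns are high-frequency limits. Smaller $\mathcal Q_X$ means better sensitivity.

| Direction | $\mathcal S$ | $\mathcal C$ | $\mathcal Q_X$, $x\to0$ | $\mathcal Q_X$, $\sin^2x=1$ | $\mathcal Q_X$, $\cos^2x=1$ |
|---|---|---|---|---|---|
| Pole | $\frac34+\frac{240}{91}$ | $\frac98+\frac{72}{91}$ | 1.117 | 0.928 | 0.892 |
| Ecliptic, $\phi=0$ | 3.9873 | 2.1360 | 1.009 | 0.855 | 0.844 |
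| Ecliptic, $\phi=\pi/2$ | 1.8606 | 0.8122 | 1.009 | 1.252 | 1.369 |

Table I shows that the low-frequency map cannot be extrapolated. The poles become 7–11% better than the sky average. Two ecliptic directions that are equivalent in the quadrant pattern come to differ by a factor between 1.46 and 1.63.

The directional contrast in source counts is $\Lambda^3$. It equals 1.79 at low frequency, and its upper limit at high frequency lies between 4.2 and 7.9. The total count is much less affected. For an isotropic population, its ratio to the static estimate is the sky average of $\mathcal Q_X^{-3}$. Appendix D shows that this ratio lies in $[1,\,1.0043]$ as $x\to0$, and in $[1,\,1.16]$ at sufficiently high frequency.

### C. Uniform Bound for All Interferometric Channels

Theorems 1 and 2 do not by themselves exclude nearly blind directions at intermediate frequencies or in other channels. The next result does.

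**Theorem 3.** *There is an absolute constant $K$ such that*

$$
K^{-1}\le\mathcal Q_\kappa(x,\hat N)\le K \tag{26}
$$

*for every $x>0$, every direction $\hat N$ and every nonzero set of link coefficients $\kappa$.*

The proof is in Appendix C. The theorem covers $X$, $A$, $E$, $T$, $\zeta$ and their higher-generation versions. It also covers the optimal combination for any stationary noise. Indeed, in a basis of uncorrelated channels $S_{\rm opt}^{-1}=\sum_I\langle\mathcal R_I\rangle/P_I$ [19], and Eq. (26) applies to each term.

The changing orientation of the plane is essential. If the plane is fixed, all six links in Eq. (5) vanish at normal incidence whenever $x$ is a multiple of $2\pi$, and no such $K$ exists.

The optimal combination can be far more isotropic than $X$. For identical links its annual map has period $\pi/3$ in longitude at every frequency. It therefore contains neither the twofold nor the fourfold pattern. This is the annual consequence of static symmetries of the kind studied in Refs. [9,10]; a related conditional rule for the scalar mode appears in Ref. [20].

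At $x=(2n+1)\pi$, Appendix D gives the exact result

$$
S_{\rm opt}^{-1}=\frac{\sum_a\langle\mu_a^2(1+\cos x\mu_a)\rangle}{2(S_{\rm oms}+4S_{\rm acc})}=\frac{3\,(6-s)+O(x^{-1/4})}{32(S_{\rm oms}+4S_{\rm acc})}. \tag{27}
$$

Here $a$ runs over the three arms, and $S_{\rm oms}$ and $S_{\rm acc}$ are the single-link readout and test-mass noise spectra. Along these frequencies the optimal spread tends to $\sqrt{6/5}\simeq1.095$, whereas the Michelson spread eventually exceeds 1.62.

## IV. Summary

We have extended the analytic annual sky map of LISA and Taiji from the long-wavelength limit to all frequencies. The departure from the static curve is bounded uniformly in frequency, direction and channel. For the Michelson channel the map is given by Eq. (13) and approaches the algebraic form of Eqs. (20)–(22). Its spread rises from 1.21 but is asymptotically smaller than 2.

Three limitations should be noted.

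1. The constant $K$ comes from a compactness argument, and we have not computed it.
2. The proved convergence rate in Eq. (21) is slow. The limiting values need not be accurate at a particular in-band frequency, where Eq. (13) should be used.
3. The results concern polarization-averaged responses of the rigid triangle. They omit arm flexing, which matters near transfer nulls, above about 0.1 Hz, and for $T$ and $\zeta$ at low frequency [8,13].

## Appendix A: Response function at finite frequencies

As a function of $x$, the quantity $g$ in Eq. (7) satisfies $g''+g=-i\mu p\,e^{-i\mu x}$, with $g(0)=0$ and $g'(0)=p$. Hence

$$
g(\mu)=p\int_0^x\cos(x-y)\,e^{-i\mu y}\,dy=p\sum_{n\ge0}(-i\mu)^na_n,\qquad a_n=\int_0^x\cos(x-y)\frac{y^n}{n!}\,dy. \tag{A1}
$$

Two integrations by parts give Eq. (12), and the integral shows that $|a_n|\le x^{n+1}/(n+1)!$.

Insert Eq. (A1) into Eq. (8). The factor $p_2p_3$ cancels the denominator of $\sigma$, and the terms with odd $n-l$ cancel in pairs. This gives Eqs. (13) and (14).

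To bound the terms, write

$$
\Pi_{nl}=\mathrm{Re}(h_nh_l^*),\qquad h_n=p_2\mu_2^n-e^{2i(\psi_3-\psi_2)}p_3\mu_3^n .
$$

Since $(1-\mu^2)|\mu|^n\le2/(n+2)$, we have $|a_nh_n|\le4x^{n+1}/(n+2)!$. Therefore

$$
\sum_{n+l=k}|a_na_l\Pi_{nl}|\le\sum_{n+l=k}\frac{16\,x^{k+2}}{(n+2)!\,(l+2)!}\le\frac{64\,(2x)^{k+2}}{(k+4)!}. \tag{A2}
$$

The series converges absolutely and uniformly in $\beta$, so it can be averaged term by term. This proves Theorem 1.

For the first terms, put $q=|w|^2$ and $r_k=\mathrm{Re}\,w^k$. Substituting $\mu_{2,3}=\frac{\sqrt3}{2}\mathrm{Re}\,w\mp\frac12\mathrm{Im}\,w$ into Eq. (14) gives

$$
\begin{aligned}
\Pi_{00}&=3(1-q)+\tfrac38(q^2-r_4),\\
\Pi_{11}&=\tfrac54q-\tfrac32q^2+\tfrac{13}{32}q^3+\left(1-\tfrac54q+\tfrac3{32}q^2\right)r_2+\left(\tfrac12-\tfrac38q\right)r_4-\tfrac18r_6,\\
\Pi_{02}&=\tfrac32q-\tfrac{15}8q^2+\tfrac38q^3+\left(\tfrac34-\tfrac34q+\tfrac3{32}q^2\right)r_2+\tfrac38(1-q)r_4-\tfrac3{32}r_6.
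\end{aligned}\tag{A3}
$$

Their averages follow from $\langle q^jr_k\rangle=M_{j+k,j}\cos k\phi$, with

$$
\begin{aligned}
M_{11}&=\tfrac34-\tfrac18s, & M_{2k,0}&=\left(\tfrac9{16}s\right)^k,\\
M_{22}&=\tfrac9{16}+\tfrac3{16}s-\tfrac{37}{128}s^2, & M_{31}&=\tfrac{27}{32}s-\tfrac{27}{64}s^2,\\
M_{33}&=\tfrac{27}{64}+\tfrac{81}{128}s-\tfrac{513}{512}s^2+\tfrac{331}{1024}s^3, & M_{51}&=\tfrac{405}{1024}s^2-\tfrac{243}{2048}s^3,\\
M_{42}&=\tfrac{279}{256}s-\tfrac{261}{256}s^2+\tfrac{1143}{4096}s^3. &&
\end{aligned}\tag{A4}
$$

Equation (15) follows, and $\Xi=\langle\frac14\Pi_{11}-\frac13\Pi_{02}\rangle$ gives Eq. (17). At the poles, $\langle\Pi_{00}\rangle=123/128$ and $\Xi=-81/8192$.

The sky averages of these two functions are $6/5$ and $-1/420$. Thus $G^{\rm stat}=\frac65x^2-\frac{169}{420}x^4+O(x^6)$, in agreement with Eq. (44) of Ref. [10], whose monopole is $G^{\rm stat}/2$.

## Appendix B: Response function at high frequencies

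### 1. Oscillatory terms

We use van der Corput's lemma [21]. Let $\Phi$ be real and smooth on an interval, with $|\Phi^{(k)}|\ge1$, and with $\Phi'$ monotone if $k=1$. Then $|\int e^{ix\Phi}|\le c_kx^{-1/k}$, where $c_k$ depends only on $k$.

By Eq. (2), $\mu(\gamma)$ is a constant plus two sinusoids $f_1$ and $f_2$ in $\beta$. Their frequencies are 1 and 2, and their amplitudes are $\frac{\sqrt3}{2}|\cos\theta|$ and $\frac14\sin\theta$. The squared amplitudes sum to at least $1/16$. Moreover,

$$
\mu'=f_1'+f_2',\quad \mu'''=-f_1'-4f_2',\quad \mu''=-f_1-4f_2,\quad \mu''''=f_1+16f_2 .
$$

This linear system is invertible. Hence $\max_{1\le k\le4}|\mu^{(k)}|\ge c_0$ for an absolute constant $c_0>0$.

The first five derivatives are uniformly bounded, and $\mu''$ has at most four zeros. The year can therefore be divided into a bounded number of intervals on each of which $\mu'$ is monotone and one of the four derivatives has modulus at least $c_0/2$. The lemma and an integration by parts give, for $x\ge1$,

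$$
\left|\langle He^{\pm ix\mu(\gamma)}\rangle\right|\le C\,(\sup|H|+\mathrm{Var}\,H)\,x^{-1/4}. \tag{B1}
$$

Here $\mathrm{Var}$ is the total variation and $C$ is absolute.

Every amplitude $H$ used below is a linear combination of products of $\mu$'s and factors $\cos2(\psi-\psi')$. By Eq. (4), each product is a bounded ratio of trigonometric polynomials of fixed degree. It has a bounded number of monotone pieces, so its variation is bounded uniformly in $\hat N$.

Now insert $g=(\sin x+i\mu\cos x)-i\mu e^{-ix\mu}$ into Eq. (8). The terms that oscillate in $\beta$ carry the phases $x\mu_{12}$, $x\mu_{13}$ or $x\mu_{23}$, and are $O(x^{-1/4})$ by Eq. (B1). The remaining terms give Eq. (21), with

$$
\mathcal S=\langle\mu_2^2+\mu_3^2+4\sigma\rangle,\qquad \mathcal C=\langle\tfrac32q+4\mu_2\mu_3\sigma\rangle. \tag{B2}
$$

We used $\mu_2^2+\mu_3^2-\mu_2\mu_3=\frac34q$. Equation (22) then follows from $\mu_2^2+\mu_3^2=q+\frac12r_2$ and

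$$
\frac1p=\frac12\sum_\epsilon\frac1{1-\epsilon\mu},\qquad \frac\mu p=\frac12\sum_\epsilon\frac{\epsilon}{1-\epsilon\mu}.
$$

### 2. Evaluation of the kernel

Equations (2) and (3) factorize as

$$
w=\tfrac12e^{i\phi}\left(\sqrt3\sin\tfrac\theta2+u\cos\tfrac\theta2\right)\left(\sqrt3\cos\tfrac\theta2-u\sin\tfrac\theta2\right),\qquad 1+\nu=\tfrac12\left|\sqrt3\cos\tfrac\theta2-u\sin\tfrac\theta2\right|^2 .
$$

The stereographic coordinate of the source is therefore rational in $u$, and each factor of Eq. (18) is a Poisson kernel:

$$
v=\frac{w}{1+\nu}=e^{i\phi}\,\frac{u(u+\sqrt3\tau)}{\sqrt3u-\tau},\qquad \frac{\nu}{1-\mu(\gamma)}=\mathrm{Re}\,\frac{e^{i\gamma}+v}{e^{i\gamma}-v}. \tag{B3}
$$

The last fraction has its poles at the roots of Eq. (19). It equals $1$ at $u=0$ and $-1$ at infinity. Computing its residues shows that it equals $\sum_kb_k(u_k+u)/(u_k-u)$.

On $|u|=1$ we may replace any term by its complex conjugate without changing the real part. Doing so for the roots inside the unit circle gives

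$$
\frac{\nu}{1-\mu(\gamma)}=\mathrm{Re}\sum_k\Gamma_k\Big(1+2\sum_{n\ge1}\xi_k^nu^n\Big),\qquad|\xi_k|<1. \tag{B4}
$$

Parseval's identity now yields Eq. (20).

For distinct directions $\gamma$ and $\gamma'$, the integrand of Eq. (18) is bounded. This is because $\nu^2\le1-\mu^2$ for either arm, and the two denominators cannot vanish together. The integrand is discontinuous only at isolated times, so $J$ is continuous in $\hat N$ by dominated convergence.

*Poles and sky average.* At fixed $\nu$, the azimuthal average of the product of two Poisson kernels is

$$
\frac{|\nu|}{y+(1-y)\nu^2},\qquad y=\sin^2\frac{\gamma-\gamma'}2. \tag{B5}
$$

Here $y=1/4$ for $J_{++}$ and $J_{--}$, and $y=3/4$ for the other two kernels. A polar source has $|\nu|=1/2$ and uniformly increasing azimuth, so $J=2/(1+3y)$. Averaging Eq. (B5) over $\nu$ gives the sky average $-\ln y/[2(1-y)]$. These results give the first row of Table I and Eq. (25).

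*Ecliptic.* At $\theta=\pi/2$, put $\delta=\phi-\gamma$ and $d=4-3\cos\delta$. Then

$$
\nu^2=\tfrac38(1+\cos2\beta),\qquad 1-\mu=\tfrac14[d+\cos(2\beta+\delta)].
$$

With $\chi=-(d-\sqrt{d^2-1})e^{i\delta}$, the Fourier series of the inverse is

$$
\frac1{1-\mu}=\frac{4}{\sqrt{d^2-1}}\,\mathrm{Re}\Big(1+2\sum_{n\ge1}\chi^ne^{2in\beta}\Big).
$$

Multiplying two such series by $\nu^2$ and averaging gives

$$
J=\frac{6}{\sqrt{(d^2-1)(d'^2-1)}}\ \mathrm{Re}\,\frac{(1+\chi)(1+\chi'^*)}{1-\chi\chi'^*}. \tag{B6}
$$

The values needed for Table I are

| | $J_{++}$ | $J_{--}$ | $J_{+-}$ | $J_{-+}$ |
|---|---|---|---|---|
| $\phi=0$ | 2.69257 | 0.16050 | 0.62751 | 0.62751 |
| $\phi=\pi/2$ | 0.46383 | 0.46383 | 0.22188 | 0.87287 |

### 3. Bounds over the whole sky

Put $m=\mu_2\mu_3=\frac34(\mathrm{Re}\,w)^2-\frac14(\mathrm{Im}\,w)^2$. Equation (4) gives

$$
\sigma=\frac{\frac34\nu^2}{\frac34\nu^2+(\frac12-m)^2}.
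$$

We claim that

$$
\tfrac34\nu^2\le\sigma\le1,\qquad -\tfrac14\le4m\sigma\le3(\mathrm{Re}\,w)^2. \tag{B7}
$$

Only the lower bound on $4m\sigma$ needs an argument. If $m=-k<0$, then $\nu^2\le1-(\mathrm{Im}\,w)^2\le1-4k$. Since $\sigma$ increases with $\nu^2$,

$$
4k\sigma\le\frac{3k(1-4k)}{(1-k)^2}\le\frac14 .
$$

The last inequality is equivalent to $(1-7k)^2\ge0$.

Inserting Eq. (B7) into Eq. (B2) and using Eq. (A4) gives

$$
\tfrac32-\tfrac1{32}s\le\mathcal S\le\tfrac{19}4+\tfrac5{32}s,\qquad \tfrac78-\tfrac3{16}s\le\mathcal C\le\tfrac94+\tfrac{15}{32}s .
$$

Equation (23) follows because $0\le s\le1$. Together with Eq. (25), it confines the limiting $\mathcal Q_X^{-2}$ to $[0.451,\,1.785]$.

Since $157/47<87/22$, it also gives the upper bound in Eq. (24). The lower bound follows from the two ecliptic directions along $x=n\pi$, where $\sqrt{2.1360/0.8122}>1.62$. This completes the proof of Theorem 2.

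## Appendix C: Proof of the uniform bound

It suffices to find a positive definite form $E_x(\kappa)$, independent of direction, and a constant $K$ such that

$$
K^{-1}E_x(\kappa)\le\langle\mathcal R_\kappa\rangle\le KE_x(\kappa). \tag{C1}
$$

The sky average $\mathcal R_\kappa^{\rm stat}$ then obeys the same inequalities, and Eq. (26) follows. We treat three frequency ranges separately.

Grouping Eq. (6) by spacecraft gives

$$
\mathcal F^\pm=-\tfrac12\sum_iz_iV_i^\pm,\qquad V_i^\pm=\sum_{j\ne i}e^{\pm2i\psi_{ij}}A_{ij},\qquad A_{ij}=\kappa_{ij}(1+\mu_{ij})-D\kappa_{ji}(1-\mu_{ij}). \tag{C2}
$$

We will use the following fact twice:

$$
\text{if all }V_i^\pm\text{ vanish throughout the year, then }\kappa=0. \tag{C3}
$$

To prove it, note that the equations $V_i^+=V_i^-=0$ for $A_{ij}$ and $A_{ik}$ have determinant $2i\sin2(\psi_{ij}-\psi_{ik})$. By Eq. (4), this is proportional to $\nu(\frac12-\mu_{ij}\mu_{ik})$. Neither factor is the zero trigonometric polynomial, so every $A_{ij}$ vanishes identically. Since $\mu_{ij}$ is not constant, $\kappa_{ij}=\kappa_{ji}=0$.

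### 1. High frequencies

By Eq. (B1), the cross terms between different $z_i$ are small:

$$
\langle\mathcal R_\kappa\rangle=\tfrac1{16}\sum_{i,\pm}\langle|V_i^\pm|^2\rangle+O(|\kappa|^2x^{-1/4}). \tag{C4}
$$

The leading term depends on frequency only through $D$. By dominated convergence, it is continuous on the compact set $|\kappa|=1$, $|D|=1$, $\hat N\in S^2$. It is positive there by (C3). Hence Eq. (C1) holds with $E_x=|\kappa|^2$ for all $x$ above some $x_1$.

### 2. Intermediate frequencies

On any interval $0<x_0\le x\le x_1$, continuity and compactness reduce Eq. (C1), again with $E_x=|\kappa|^2$, to strict positivity.

Suppose that $\langle\mathcal R_\kappa\rangle=0$, so that $\mathcal F^\pm$ vanish throughout the year. Divide by $z_1e^{\pm2i\psi_{12}}$. By Eq. (4), each resulting identity has the form

$$
R_1+R_2e^{-ix\mu_{12}}+R_3e^{-ix\mu_{13}}=0, \tag{C5}
$$

where $R_i=e^{\mp2i\psi_{12}}V_i^\pm$ is rational in $u$. The identity extends analytically from the unit circle.

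The functions $\mu_{12}$, $\mu_{13}$ and their difference are nonconstant Laurent polynomials in $u$. Their exponentials have essential singularities and are not rational.

If $R_1\not\equiv0$, divide Eq. (C5) by $R_1$ and differentiate. The two remaining terms must vanish separately, since otherwise $e^{-ix\mu_{23}}$ would be rational. Thus $(R_j/R_1)e^{-ix\mu_{1j}}$ is constant for $j=2,3$. This forces $R_2=R_3=0$, which contradicts Eq. (C5).

So $R_1=0$. Equation (C5) then gives $R_2=R_3=0$, again because $e^{-ix\mu_{23}}$ is not rational. By (C3), $\kappa=0$.

### 3. Low frequencies

Orient the arms cyclically, $a=ij\in\{12,23,31\}$, so that $\sum_a\mu_a=0$. Let $z_a=1+O(x)$ be the wave phase at the midpoint of arm $a$. Equation (5) becomes

$$
y^\pm_{ij}=ie^{ix/2}z_a\,p_a\,e^{\pm2i\psi_a}\,\frac{\sin[x(1-\mu_{ij})/2]}{1-\mu_{ij}}. \tag{C6}
$$

The last factor is $x/2-x^3(1-\mu_{ij})^2/48+O(x^5)$. Parametrize the channel by

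$$
\kappa_{ij}=\frac{\rho_a}{x}+\frac{12\rho_a'}{x^3},\qquad \kappa_{ji}=\frac{\rho_a}{x}-\frac{12\rho'_a}{x^3},\qquad E_x=\sum_a(|\rho_a|^2+|\rho_a'|^2).
$$

Then, uniformly in direction and time,

$$
\mathcal F^\pm=ie^{ix/2}\sum_aN_a\,p_a\,e^{\pm2i\psi_a}+O(xE_x^{1/2}),\qquad N_a=\rho_a+\rho'_a\mu_a. \tag{C7}
$$

By compactness, it remains to show that the two sums cannot vanish throughout the year unless $\rho=\rho'=0$.

Suppose that they do, and let $a',a''$ be the arms following $a$ cyclically. At all but finitely many times the two equations have rank two, so $N_ap_a$ is proportional to $\sin2(\psi_{a''}-\psi_{a'})$. Equation (4) then gives

$$
N_a=\ell\,\left(\tfrac12+\mu_{a'}\mu_{a''}\right), \tag{C8}
$$

with one rational function $\ell(u)$ common to all three arms.

The three brackets have no common zero at finite $u\ne0$. At such a zero the $\mu_a$ would be equal and nonzero, contradicting $\sum_a\mu_a=0$. Hence $\ell$ has no poles there and is a Laurent polynomial.

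Each $\mu_a$ has extreme powers $u^{-n}$ and $u^n$, where $n=1$ at the ecliptic poles and $n=2$ elsewhere. If $\ell\ne0$, the extreme powers on the right of Eq. (C8) differ by at least $4n$. Those on the left differ by at most $2n$. Therefore $\ell=0$ and $N_a\equiv0$, which gives $\rho=\rho'=0$.

Equation (C1) thus holds below some $x_0>0$. Taking the largest of the three constants proves Theorem 3.

## Appendix D: Source counts and the optimal combination

### 1. Total source count

Let $r=\mathcal Q_X^{-2}$, whose sky average is 1. By Jensen's inequality, the sky average of $r^{3/2}$ is at least 1. For an upper bound we use

$$
r^{3/2}\le1+\tfrac32(r-1)+\tfrac12(r-1)^2,
$$

where the difference between the two sides is $\frac12r(1-\sqrt r)^2$.

As $x\to0$, Eq. (15) can be written with Legendre polynomials as

$$
r=1-\tfrac5{28}P_2(\cos\theta)-\tfrac{37}{1792}P_4(\cos\theta)-\tfrac{405}{4096}s^2\cos4\phi .
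$$

Its variance over the sky is

$$
\tfrac15\left(\tfrac5{28}\right)^2+\tfrac19\left(\tfrac{37}{1792}\right)^2+\tfrac{64}{315}\left(\tfrac{405}{4096}\right)^2<0.0085,
$$

so the count ratio is below $1.0043$.

At sufficiently high frequency, $r\in[0.451,\,1.785]$ by Appendix B. The convex function $r^{3/2}$ lies below its chord on this interval. The value of the chord at $r=1$ is below $1.16$.

### 2. Optimal combination

For identical links the noise spectra are [15,19]

$$
\begin{aligned}
P_A=P_E&=8\sin^2x\,[(2+\cos x)S_{\rm oms}+2(3+2\cos x+\cos2x)S_{\rm acc}],\\
P_T&=16\sin^2x\,(1-\cos x)[S_{\rm oms}+2(1-\cos x)S_{\rm acc}].
\end{aligned}\tag{D1}
$$

By Eq. (2), shifting $\phi$ at fixed $\beta$ rotates $w$ and leaves $\nu$ unchanged. A shift by $2\pi/3$ relabels the spacecraft cyclically, which preserves $\mathcal R_A+\mathcal R_E$ and $\mathcal R_T$.

A shift by $\pi$ conjugates every $z_i$ and $g(\mu_{ij})$, and preserves every $\cos2(\psi-\psi')$. These responses are real symmetric combinations of the products $\cos2(\psi_{ij}-\psi_{kl})\,z_ig(\mu_{ij})\,z_k^*g(\mu_{kl})^*$, so they are again unchanged. The two symmetries give the period $\pi/3$.

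At $x=(2n+1)\pi$ we cancel the common factor $\sin^2x$ from signal and noise. There $D=-1$, so

$$
\eta_{ji}=-\eta_{ij},\qquad |\eta_a|^2=2\mu_a^2(1+\cos x\mu_a).
$$

With $\Sigma=\sum_a\eta_a$, the three Michelson differences are $\Sigma-\eta_a$. For each sign $\pm$, the $A$ and $E$ powers therefore sum to $\sum_a|\eta_a|^2-\frac13|\Sigma|^2$, and the $T$ power is $\frac43|\Sigma|^2$.

The corresponding noises are $8(S_{\rm oms}+4S_{\rm acc})$ and $32(S_{\rm oms}+4S_{\rm acc})$. The terms in $|\Sigma|^2$ cancel, and summing over the two signs gives the first equality in Eq. (27). The second follows from Eq. (B1) and $\sum_a\langle\mu_a^2\rangle=\frac32M_{11}$.
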